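\documentclass[11pt,conference]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{\bar p}
\newcommand{\tmin}{\theta_{\min}}

\begin{document}

\title{Feedback Capacity of the Binary Ising Channel\\ for Every Interference Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ising channel outputs its previous input with probability $p$ and its current input otherwise.
Its feedback capacity is known for the binary alphabet when $p\le\frac12$, and for alphabets of size at most $8$ when $p=\frac12$.
We find the feedback capacity of the binary channel for every $p$.
It is the logarithm of the leading eigenvalue of an explicit operator, minimized over a single threshold.
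For $\frac12\le p\le\frac35$ the formula reduces to one series, and for $p\ge\frac34$ it reduces to the free energy of a spin chain with exponentially decaying couplings.
We then show that feedback does not increase the capacity when $p\ge\frac56$, which gives the exact capacity \emph{without} feedback for $p\le\frac16$ and for $p\ge\frac56$.
Finally, for an alphabet of size $q$ we find the feedback capacity up to $O(1/q)$. At $p=\frac12$ it equals $\frac34\log_2q-0.3221\ldots+O(1/q)$.
\end{abstract}

\section{Introduction}

Berger and Bonomi \cite{BB} proposed the Ising channel in 1990 as a model of inter-symbol interference.
In the general form of the channel, the input $x_t$ belongs to an alphabet of size $q$, and the output is $x_{t-1}$ with probability $p$ and $x_t$ with probability $1-p$.
The original channel has $q=2$ and $p=\frac12$.

Elishco and Permuter \cite{EP} solved a dynamic program (DP) for the original channel and found that its feedback capacity is $\max_a 2H_b(a)/(3+a)\approx0.5755$.
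Their theorem has been extended in two directions.
For $q=2$, Sharov and Roth \cite{SR} obtained the feedback capacity for $p\le\frac12$.
For $p>\frac12$, Sabag, Huleihel and Permuter \cite{SHP} gave an achievable rate and numerical upper bounds that differ by up to about $10^{-3}$, but the capacity remained unknown.
In the other direction, Aharoni, Sabag and Permuter \cite{ASP} obtained the feedback capacity for $p=\frac12$ and $q\le8$.
For large $q$ they placed it between $\frac34\log_2(q/2)$ and $\frac34\log_2q$.
Without feedback, close bounds are given in \cite{SR,HSPKS}, but we know of no exact value for any $0<p<1$.

Our main result settles the binary channel with feedback for all $p$, by a single formula.
Two further results go beyond this setting.
One gives the exact capacity without feedback on two intervals of $p$.
The other closes, as $q\to\infty$, the gap of $\frac34$ bit between the bounds of \cite{ASP}.

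Previous solutions describe the output process by a finite graph.
We instead follow one real number along the output sequence and keep it above a threshold.
This gives a family of upper bounds.
A fixed-point argument then selects a threshold for which the associated eigenfunction is convex and monotone, and the slopes of that function define an input distribution that meets the bound.

Several of the tools are borrowed.
The upper bounds are instances of the duality method, developed for finite state channels with feedback in \cite{ASP,HSAP}.
Choosing the output law by solving the optimality conditions with equality, and checking afterwards that it comes from a nonnegative input, goes back to Muroga \cite{Muroga}.
Inverting the channel in order to imitate the feedback-optimal output without feedback is the approach used in \cite{PAW,ZCW} for channels whose state is the previous output.
Spin chains with exponentially decaying couplings originate with Kac \cite{Kac} and Baker \cite{Baker}.

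Section \ref{s:model} fixes the notation and the model, and Section \ref{s:main} states the results.
Section \ref{s:method} outlines the method and proves the upper bound.
In Section \ref{s:solution} we construct an input that attains it.
Section \ref{s:compute} derives the two explicit forms of the capacity.
Sections \ref{s:nofb} and \ref{s:large} treat the channel without feedback and large alphabets, respectively, and Section \ref{s:concl} concludes.

\section{Notations, definitions and channel model}\label{s:model}

\subsection{Notations}
\begin{itemize}
\item We write $x_i^j=(x_i,\dots,x_j)$, $x^j=x_1^j$ and $\pb=1-p$. The indicator function is $\one(\cdot)$.
\item Logarithms are to base $2$, and $H_b$ is the binary entropy function.
\item For a convex function $h$, the interval between its left and right derivatives at $w$ is $\partial h(w)$.
\end{itemize}

\subsection{Definitions}
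\begin{definition}
A finite state channel (FSC) is one in which the law of the output and new state $(y_t,s_t)$, given the past and $x_t$, depends only on $(x_t,s_{t-1})$.
It is \emph{unifilar} if $s_t$ is a fixed function of $(s_{t-1},x_t,y_t)$.
It is \emph{connected} if suitable inputs lead from any state to any other with positive probability.
\end{definition}

\subsection{Channel model}
The state of the Ising channel is $s_t=x_t$, so the channel is a connected unifilar FSC.
At each use, independently of the past and of $X_t$, the channel sets $Y_t=X_{t-1}$ with probability $p$ and $Y_t=X_t$ with probability $\pb$.
With feedback, the encoder knows $Y^{t-1}$ when it chooses $X_t$, and both terminals know $X_0=s_0$.
The feedback capacity is denoted by $C_{FB}(p,q)$.
For $q=2$ we write $C_{FB}(p)$, and $C(p)$ for the capacity without feedback.
The channel is noiseless for $p\in\{0,1\}$, so we assume $0<p<1$.

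We describe the channel through two indicators,
\[
A_t=\one(Y_t\ne Y_{t-1}),\qquad D_t=\one(X_t\ne Y_t),
\]
where $Y_0=s_0$ unless stated otherwise.
Table \ref{t:moves} lists the three kinds of input and their effect.

\begin{table}[h]
\caption{The pair $(A_t,D_t)$ for each kind of input.}\label{t:moves}
\centering
\begin{tabular}{||l|c|c|c||}
\hline\hline
Input & $D_{t-1}$ & with probability $p$ & with probability $\pb$\\
\hline\hline
hold: $X_t=X_{t-1}$ & $d$ & $(d,0)$ & $(d,0)$\\ \hline
fresh: $X_t\notin\{X_{t-1},Y_{t-1}\}$ & $d$ & $(d,1)$ & $(1,0)$\\ \hline
return: $X_t=Y_{t-1}\ne X_{t-1}$ & $1$ & $(1,1)$ & $(0,0)$\\
\hline\hline
\end{tabular}
\end{table}

For $q=2$ the encoder either holds or \emph{switches} ($X_t\neq X_{t-1}$). Given $D_{t-1}=d$,
\begin{equation}\label{e:moves}
\text{hold: }(A_t,D_t)=(d,0),\qquad
\text{switch: }(A_t,D_t)=\begin{cases}(d,1)&\text{w.p. }p,\\ (1-d,0)&\text{w.p. }\pb.\end{cases}
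\end{equation}
These rules stay valid if $Y_{t-1}$ is replaced by a fixed symbol in the definitions of both $A_t$ and $D_{t-1}$.

\section{Main Results}\label{s:main}

Let
\[
r=\frac{\pb}{p},\qquad \sigma=2^{-H_b(p)/p},\qquad \tmin=\sigma^{1/r},\qquad
\phi_0(w)=\sigma w^{-r},\qquad \phi_1(w)=\sigma w^{r}.
\]
For $\theta\in[\tmin,1]$, both $\phi_0$ and $\phi_1$ map $[\theta,1]$ into $(0,1]$. We can therefore define an operator on the continuous functions on $[\theta,1]$ by
\begin{equation}\label{e:L}
(L_\theta f)(w)=f\big(\max\{\theta,\phi_0(w)\}\big)+w\,f\big(\max\{\theta,\phi_1(w)\}\big).
\end{equation}
Let $\lambda(\theta)=\lim_N\|L_\theta^N1\|_\infty^{1/N}$ be its spectral radius, and let
\begin{equation}\label{e:Z}
Z_N(\theta)=(L_\theta^N1)(\theta)=\sum_{a\in\{0,1\}^N}\prod_{t=1}^Nw_{t-1}^{a_t},
\qquad w_0=\theta,\quad w_t=\max\{\theta,\phi_{a_t}(w_{t-1})\}.
\end{equation}

\begin{theorem}\label{th:main}
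For every $0<p<1$, the feedback capacity of the binary Ising channel is
\[
C_{FB}(p)=\min_{\tmin\le\theta\le1}\log\lambda(\theta).
\]
Moreover, $NC_{FB}(p)-3\le\min_\theta\log Z_N(\theta)\le NC_{FB}(p)+1$ for every $N\ge1$.
\end{theorem}

\begin{theorem}\label{th:explicit}
\begin{enumerate}[(a)]
\item If $\frac12\le p\le\frac35$, then $C_{FB}(p)=\log\Lambda$, where $\Lambda>1$ is the unique solution of
\begin{equation}\label{e:series}
\min_{0<x\le1}\ \sum_{j=0}^\infty\Lambda^{-j-1}x^{(-r)^j}=2^{H_b(p)}.
\end{equation}
\item If $p\ge\frac34$, then, with $J=H_b(p)/(2p^2)$,
\begin{equation}\label{e:kac}
C_{FB}(p)=\lim_{N\to\infty}\frac1N\log\sum_{y\in\{\pm1\}^N}2^{\,J\sum_{i<j}(-r)^{j-i-1}y_iy_j}\ -\ \frac{H_b(p)}{2p}.
\end{equation}
\end{enumerate}
\end{theorem}

At $p=\frac12$, equation (\ref{e:series}) reads $\Lambda^2=1+\sqrt\Lambda$.
With $a=\Lambda^{-2}$ it becomes $a^4-5a^3+6a^2-4a+1=0$, which is the quartic of \cite{EP}, and $\log\Lambda\approx0.5755$.

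\begin{theorem}\label{th:nofb}
If $p\ge\frac56$, then $C(p)=C(1-p)=C_{FB}(p)$. Hence both capacities without feedback are given by (\ref{e:kac}).
\end{theorem}

For the last result, let $\nu(k)=\sum_{i=1}^kp^{k-i+1}\pb^{\,i}$ for $k\ge1$. This is a probability distribution, and we denote its entropy by $H(\nu)$. Put
\[
R(x)=(1-p\pb)\log x+p\pb\,H(\nu)-H_b(p).
\]

\begin{theorem}\label{th:large}
Fix $0<p<1$. Then $C_{FB}(p,q)\ge R(q-2)$ for all $q\ge3$, and $C_{FB}(p,q)=R(q)+O(1/q)$ as $q\to\infty$. In particular,
\[
C_{FB}(\tfrac12,q)=\frac34\log q-\sum_{k\ge1}\frac{k\log k}{2^{k+3}}+O(1/q),
\]
where the sum is approximately $0.3221$.
\end{theorem}

\section{Method Outline and the Upper Bound}\label{s:method}

Our starting point is the following characterization.

\begin{theorem}[\cite{PCVW}]\label{th:PCVW}
For a connected unifilar FSC whose initial state is known to the encoder and the decoder,
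\[
C_{FB}=\sup\ \liminf_{N\to\infty}\frac{I_N}{N},\qquad I_N=\sum_{t=1}^NI(X_t,S_{t-1};Y_t|Y^{t-1}),
\]
where the supremum is over input distributions in which $X_t$ depends on the past only through $(S_{t-1},Y^{t-1})$.
\end{theorem}

For the Ising channel with any alphabet,
\begin{equation}\label{e:IN}
I_N=H(Y^N)-H_b(p)\sum_{t=1}^N\Pr(X_t\ne X_{t-1}).
\end{equation}
From here until Section \ref{s:large} the alphabet is binary.
The maps $\phi_0,\phi_1$ are chosen so that the noise term in (\ref{e:IN}) can be absorbed in a telescoping sum, whatever the encoder does.
The next lemma expresses this, and it serves for both the upper and the lower bound.

\begin{lemma}\label{l:key}
Let $W_{t-1},W_t$ be positive random variables with finitely many values. Suppose that $W_{t-1}$ is determined by the past outputs and that $W_t\ge\phi_{A_t}(W_{t-1})$. Then, for any input distribution,
\begin{equation}\label{e:key}
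\E[A_t\log W_{t-1}]+H_b(p)\Pr(X_t\ne X_{t-1})\ \ge\ \E[D_{t-1}\log W_{t-1}]-\E[D_t\log W_t].
\end{equation}
Equality holds if $D_t=0$ almost surely on the event $W_t>\phi_{A_t}(W_{t-1})$.
\end{lemma}

\begin{proof}
Decreasing $W_t$ to $\phi_{A_t}(W_{t-1})$ can only increase the right side, and leaves it unchanged under the stated condition. It is therefore enough to prove equality when $W_t=\phi_{A_t}(W_{t-1})$.
Condition on the past and on $X_t$, and write $d=D_{t-1}$ and $\ell=\log W_{t-1}$.
By (\ref{e:moves}), a hold gives $A_t\ell+D_t\log W_t=d\ell$.
For a switch, the conditional mean of $A_t\ell+D_t\log W_t$ is
\[
p\big(d\ell+\log\sigma+(2d-1)r\ell\big)+\pb(1-d)\ell=d\ell-H_b(p),
\]
because $pr=\pb$ and $p\log\sigma=-H_b(p)$.
\end{proof}

\begin{lemma}\label{l:upper}
For every input distribution and every $\theta\in[\tmin,1]$, we have $I_N\le\log Z_N(\theta)$.
\end{lemma}

\begin{proof}
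Let $W_0=\theta$ and $W_t=\max\{\theta,\phi_{A_t}(W_{t-1})\}$.
Since $Y^N$ and $A^N$ determine each other, $\prod_tw_{t-1}^{a_t}/Z_N(\theta)$ is a distribution on output sequences. Nonnegativity of relative entropy gives
\[
H(Y^N)\le\log Z_N(\theta)-\sum_{t=1}^N\E[A_t\log W_{t-1}].
\]
Substitute this in (\ref{e:IN}) and sum (\ref{e:key}) over $t$. As $D_0=0$ and $W_N\le1$, we obtain
$I_N\le\log Z_N(\theta)+\E[D_N\log W_N]\le\log Z_N(\theta)$.
\end{proof}

\section{Analytical Solution}\label{s:solution}

We now find a threshold at which Lemma \ref{l:upper} is tight.
We shall use three estimates, the last two of which follow from $x\le e^{x-1}$:
\begin{equation}\label{e:const}
\sigma=p\pb^{\,r}\le p,\qquad r\sigma=\pb^{\,1/p}\le\frac1e,\qquad \tmin=r\,p^{1/\pb}\le\frac re .
\end{equation}

\subsection{The threshold and the eigenfunction}

Let $\mathcal H$ be the set of convex nondecreasing functions $h$ on $[0,\infty)$ with $h(w)=\frac{1+w}2$ for $w\ge1$.
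Every $h\in\mathcal H$ lies above the line $\frac{1+w}2$ and has all its slopes in $[0,\frac12]$. Consequently,
\begin{equation}\label{e:H}
\tfrac12\le h\le1\ \text{ on }[0,1],\qquad 0\le\xi\le\tfrac12\ \text{ and }\ h(w)-w\xi\ge\tfrac12\quad\text{for }w>0,\ \xi\in\partial h(w).
\end{equation}
For $w>0$ define the operator without a threshold,
\[
(Lh)(w)=h(\phi_0(w))+w\,h(\phi_1(w)).
\]

\begin{lemma}\label{l:fixed}
There exist $h\in\mathcal H$, $\lambda^*\in(1,2]$ and $\theta^*\in(0,1]$ such that
\begin{enumerate}[(i)]
\item $h$ is constant on $[0,\theta^*]$;
\item $Lh$ is convex, and $Lh\ge\lambda^*h$ on $(0,\infty)$, with equality on $[\theta^*,1]$.
\end{enumerate}
\end{lemma}

The proof appears in the Appendix.
We fix such a triple $(h,\lambda^*,\theta^*)$ and differentiate the equality in (ii). Since $h$ may have corners, we work with subgradients.

\begin{lemma}\label{l:slope}
Let $w\in[\theta^*,1]$, $\xi\in\partial h(w)$ and $v_a=\phi_a(w)$ for $a=0,1$. There exist $\xi_a\in\partial h(v_a)$ such that
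\begin{equation}\label{e:slope}
\lambda^*w\xi=w\,h(v_1)+r\,w\,v_1\xi_1-r\,v_0\xi_0 .
\end{equation}
Moreover, $\theta^*\ge\tmin$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:fixed}(ii), for all $s>0$,
\[
(Lh)(s)\ge\lambda^*h(s)\ge(Lh)(w)+\lambda^*\xi(s-w).
\]
Thus $\lambda^*\xi$ lies between the one-sided derivatives of $Lh$ at $w$.
By the chain rule, each of these derivatives has the form $h(v_1)+rv_1\xi_1-rv_0\xi_0/w$ with $\xi_a\in\partial h(v_a)$.
The numbers of this form fill an interval, which proves (\ref{e:slope}).

Suppose that $\theta^*<\tmin$, and take $(w,\xi)=(\theta^*,0)$. Then $v_0>1$, so $\xi_0=\frac12$. Also $v_1\le\sigma$. By (\ref{e:const}) and (\ref{e:H}), the right side of (\ref{e:slope}) is at most
$\frac re\big(1+\frac1{2e}\big)-\frac r2<0$. The left side is zero, a contradiction.
\end{proof}

Hence $L_{\theta^*}$ is defined, and Lemma \ref{l:fixed} says that $L_{\theta^*}h=\lambda^*h$ on $[\theta^*,1]$. Since $\frac12\le h\le1$ there and $L_{\theta^*}$ preserves inequalities,
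\begin{equation}\label{e:growth}
\tfrac12(\lambda^*)^N\le L_{\theta^*}^N1\le2(\lambda^*)^N .
\end{equation}

\subsection{The optimal input distribution}

The encoder and the decoder keep a common state in the set
\[
\mathcal Z=\{(w,\xi):\ \theta^*\le w\le1,\ \ \phi_1(w)<w,\ \ \xi\in\partial h(w)\}.
\]
The state $(w,\xi)$ will correspond to the DP state $\Pr(D_t=1\,|\,\text{outputs})=z(w,\xi)$, where
\[
z(w,\xi)=\frac{w\xi}{h(w)}.
\]
For each $(w,\xi)\in\mathcal Z$, fix $\xi_0,\xi_1$ as in Lemma \ref{l:slope} and define
\begin{equation}\label{e:mu}
\mu(a,1)=\frac{w^av_a\xi_a}{\lambda^*h(w)},\qquad
\mu(a,0)=\frac{w^a\big(h(v_a)-v_a\xi_a\big)}{\lambda^*h(w)},\qquad a=0,1.
\end{equation}
By (\ref{e:H}) and Lemma \ref{l:fixed}(ii), $\mu$ is a probability distribution. It is the law that we want $(A_t,D_t)$ to have.
Solving (\ref{e:moves}) for the joint law of $D_{t-1}$ and the encoder's move gives
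\begin{equation}\label{e:pi}
\pi(d,\text{switch})=\frac{\mu(d,1)}p,\qquad \pi(d,\text{hold})=\mu(d,0)-r\,\mu(1-d,1).
\end{equation}
After observing $A_t=a$, the terminals move to the state
\begin{equation}\label{e:next}
(w',\xi')=\begin{cases}(v_a,\xi_a)&\text{if }v_a\ge\theta^*,\\ (\theta^*,0)&\text{if }v_a<\theta^*.\end{cases}
\end{equation}

\begin{lemma}\label{l:policy}
For every $(w,\xi)\in\mathcal Z$ the following hold.
\begin{enumerate}[(a)]
\item $\pi$ is a probability distribution, and it gives mass $z(w,\xi)$ to $d=1$.
\item If $D_{t-1}$ and the move have joint law $\pi$, then
\[
\Pr(A_t=a)=\frac{w^ah(w')}{\lambda^*h(w)},\qquad \Pr(D_t=1|A_t=a)=z(w',\xi').
\]
The second probability is zero when $v_a<\theta^*$.
\item $(w',\xi')\in\mathcal Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\frac1p=1+r$, the four masses of $\pi$ sum to one. The mass of $d=1$ is
$\mu(1,0)+(1+r)\mu(1,1)-r\mu(0,1)$, which equals $z(w,\xi)$ by (\ref{e:slope}).
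The two switch masses are nonnegative. For the hold masses,
\begin{align*}
\lambda^*h(w)\,\pi(0,\text{hold})&=h(v_0)-v_0\xi_0-rwv_1\xi_1\stackrel{(i)}{\ge}\frac12-\frac{r\sigma}2>0,\\
\lambda^*h(w)\,\pi(1,\text{hold})&=\lambda^*w\xi-\frac{wv_1\xi_1}p\stackrel{(ii)}{\ge}w\xi\Big(\lambda^*-\frac\sigma p\Big)\ge0 .
\end{align*}
Step $(i)$ uses (\ref{e:H}) and $v_1\le\sigma$. Step $(ii)$ uses $v_1\le\sigma$ and $\xi_1\le\xi$, which holds because $v_1<w$ and $h$ is convex. The final inequalities follow from (\ref{e:const}).

(b) By (\ref{e:moves}) and (\ref{e:pi}), the pair $(A_t,D_t)$ has law $\mu$. If $v_a\ge\theta^*$, the claim is read off from (\ref{e:mu}). If $v_a<\theta^*$, then Lemma \ref{l:fixed}(i) gives $h(v_a)=h(\theta^*)$ and $\xi_a=0$, and the claim follows again.

(c) We have $\theta^*\le w'\le1$ because $\theta^*\ge\tmin$, and $0\in\partial h(\theta^*)$ by Lemma \ref{l:fixed}(i). It remains to check that $\phi_1(w')<w'$.
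For $r\ge1$ this is true on all of $(0,1]$.
For $r<1$ it is equivalent to $w'>\hat w$, where
\begin{equation}\label{e:what}
\hat w=\sigma^{1/(1-r)}=2^{-H_b(p)/(2p-1)}
\end{equation}
is the fixed point of $\phi_1$. Since $\hat w<w\le1$, we have $v_0\ge\sigma>\hat w$ and $v_1>\phi_1(\hat w)=\hat w$. Finally, $w'\ge v_a$.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $X_1$ uniformly. Ignore the first output, and use the symbol $0$ in its place in the definitions of $D_1$ and $A_2$.
Start from $(W_1,\Xi_1)=(1,\frac12)\in\mathcal Z$, so that $\Pr(D_1=1)=\frac12=z(1,\frac12)$.
For $t\ge2$, the encoder draws its move from the conditional law given $D_{t-1}$ under the distribution $\pi$ of the state $(W_{t-1},\Xi_{t-1})$. The state is then updated by (\ref{e:next}).
This input is allowed in Theorem \ref{th:PCVW}.

By Lemma \ref{l:policy} and induction, $\Pr(D_t=1|Y_2^t)=z(W_t,\Xi_t)$ for all $t$, and (\ref{e:key}) holds with equality for $t\ge2$.
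Lemma \ref{l:policy}(b) and $h(W_1)=1$ also give
\[
H(Y_2^N)=(N-1)\log\lambda^*-\E\log h(W_N)-\sum_{t=2}^N\E[A_t\log W_{t-1}].
\]
Therefore,
\begin{align*}
I_N&\ge H(Y_2^N)-H_b(p)\sum_{t=2}^N\Pr(X_t\ne X_{t-1})-1\\
&\stackrel{(a)}{=}(N-1)\log\lambda^*-\E\log h(W_N)+\E[D_N\log W_N]-1\\
&\stackrel{(b)}{\ge}N\log\lambda^*-3 .
\end{align*}
Here $(a)$ is the telescoped equality in (\ref{e:key}), with $\log W_1=0$.
In $(b)$ we used $\lambda^*\le2$, $h\le1$, $z(w,\xi)\le w$ and $w\log w\ge-1$.

Together with Lemma \ref{l:upper}, this shows that $\log Z_N(\theta)\ge N\log\lambda^*-3$ for every $\theta$. In particular $\lambda(\theta)\ge\lambda^*$.
By (\ref{e:growth}), $\lambda(\theta^*)=\lambda^*$ and $\log Z_N(\theta^*)\le N\log\lambda^*+1$.
Thus every input satisfies $I_N\le N\log\lambda^*+1$, and Theorem \ref{th:PCVW} gives $C_{FB}(p)=\log\lambda^*$.
\end{proof}

\section{Computing the feedback capacity}\label{s:compute}

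For $p>\frac12$, the recursion in (\ref{e:Z}) contracts $\log w$ by the factor $r<1$.
If we replace $w_{t-1}$ by the value computed from the last $k$ symbols alone, starting at $1$, its logarithm changes by at most $r^k\log(1/\tmin)$.
Hence $\log\lambda(\theta)$ is within this distance of the logarithm of the Perron root of an explicit $2^k\times2^k$ matrix.
In two ranges of $p$ the formula simplifies further.

\subsection{Every alternation returns to the threshold}

Let $\kappa=2^{-H_b(p)}$. Then $\sigma=\kappa^{1+r}$ and $\phi_0(\kappa x)=\kappa x^{-r}$. For $r\le1$ define
\[
G(\lambda,x)=\kappa\sum_{j\ge0}\lambda^{-j-1}x^{(-r)^j},\qquad\lambda>1,\quad0<x\le1 .
\]
The function $\min_xG(\lambda,x)$ is continuous and strictly decreasing from $\infty$ to $0$, so (\ref{e:series}) has a unique solution $\Lambda$.
Since $G(1+\kappa,1)=1$, we have $\Lambda\le1+\kappa$.

\begin{lemma}\label{l:num}
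If $\frac12\le p\le\frac35$, then the minimizer $x$ of $G(\Lambda,\cdot)$ satisfies $x\ge\kappa^{2r/(1+r^2)}$.
\end{lemma}

This estimate is proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{th:explicit}(a)]
We first show that $\lambda^*\ge\Lambda$. The minimum of $h$ is $h(\theta^*)$, so
\begin{equation}\label{e:iter}
\lambda^*h(w)\ge h(\phi_0(w))+w\,h(\theta^*),\qquad w\in[\theta^*,1].
\end{equation}
If $\theta^*>\kappa$, then taking $w=\theta^*$ gives $\lambda^*>1+\kappa\ge\Lambda$.
Otherwise write $\theta^*=\kappa x$ with $x\le1$. As $r\le1$, the iterates $\phi_0^j(\theta^*)=\kappa x^{(-r)^j}$ stay in $[\theta^*,\phi_0(\theta^*)]\subseteq[\theta^*,1]$.
Iterating (\ref{e:iter}) along them gives $G(\lambda^*,x)\le1$, so again $\lambda^*\ge\Lambda$.

Conversely, let $x$ minimize $G(\Lambda,\cdot)$, and put $\theta=\kappa x$.
Lemma \ref{l:num} gives $\theta\ge\kappa^2\ge\tmin$, and it also gives
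\[
\phi_1(\phi_0(\theta))=\kappa^{1+2r}x^{-r^2}\le\theta .
\]
Thus $\phi_0$ maps the interval $[\theta,\phi_0(\theta)]$ into itself, and $\phi_1\le\theta$ on this interval.
The function $f(w)=\sum_{j\ge0}\Lambda^{-j-1}\phi_0^j(w)$ is bounded away from $0$ and $\infty$ there.
It satisfies $f(\theta)=G(\Lambda,x)=1$, and hence $(L_\theta f)(w)=f(\phi_0(w))+w=\Lambda f(w)$ on the interval.
So $Z_N(\theta)=O(\Lambda^N)$, and Lemma \ref{l:upper} gives $C_{FB}(p)\le\log\Lambda$.
\end{proof}

\subsection{The threshold is inactive}

\begin{proof}[Proof of Theorem \ref{th:explicit}(b)]
We claim that $\theta^*\le\hat w$, with $\hat w$ as in (\ref{e:what}).
Suppose not, and apply Lemma \ref{l:slope} to $(\theta^*,0)$. Then $v_1<\theta^*$, so $\xi_1=0$ and (\ref{e:slope}) reads $\theta^*h(\theta^*)=rv_0\xi_0$.
Since $\xi_0\le\frac12\le h(\theta^*)$, we get $(\theta^*)^{1+r}\le r\sigma=\pb^{\,1+r}$. Hence $\hat w<\theta^*\le\pb$.
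However, $\hat w\ge\pb$ is equivalent to
\[
p\log\frac1p\le(3p-2)\log\frac1{\pb},
\]
and for $p\ge\frac34$ the left side is below $\frac13$ while the right side is at least $\frac12$. This proves the claim.

It follows that $\hat w\ge\tmin$, that both maps $\phi_a$ preserve $[\hat w,1]$, and that the threshold plays no role on this interval.
With $w_0=1$ and $w_t=\phi_{a_t}(w_{t-1})$, inequality (\ref{e:growth}) gives
\begin{equation}\label{e:free}
\log\sum_{a\in\{0,1\}^N}\prod_{t=1}^Nw_{t-1}^{a_t}=N\log\lambda^*+O(1).
\end{equation}
Write the outputs as spins $y_t=\pm1$, with $y_0=1$ and $a_t=(1-y_ty_{t-1})/2$. Let
\begin{equation}\label{e:u}
K=\frac{H_b(p)}p,\qquad c=\frac1{2p},\qquad U=\frac K{1-r},\qquad u_0=0,\qquad u_t=Ky_t-ru_{t-1}.
\end{equation}
By induction, $|u_t|\le U$ and $\log w_t=-y_tu_t$. Using $y_tu_t=K-ry_tu_{t-1}$, we find
\begin{equation}\label{e:spin}
a_t\log w_{t-1}=\frac{y_tu_{t-1}-y_{t-1}u_{t-1}}2=c\,y_tu_{t-1}-\frac K2+\frac{y_tu_t-y_{t-1}u_{t-1}}2 .
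\end{equation}
The last term telescopes, and $c\sum_ty_tu_{t-1}=J\sum_{i<j}(-r)^{j-i-1}y_iy_j$. Substituting in (\ref{e:free}) yields (\ref{e:kac}).
\end{proof}

\section{The Channel without Feedback}\label{s:nofb}

When the threshold is inactive, Lemma \ref{l:key} is an equality for \emph{every} input.
Any input that produces the right output law is then optimal, and we show that one exists without feedback.
We use the alphabet $\{\pm1\}$ and the notation (\ref{e:u}). Let $Q$ be the distribution on $y^N$ proportional to $2^{c\sum_ty_tu_{t-1}}$.

\begin{lemma}\label{l:inverse}
If $p\ge\frac56$, there is a distribution on $X_0^N$, chosen without feedback, under which $Y^N$ has law $Q$.
\end{lemma}

\begin{proof}
Let $\Gamma(y|s,x)$ be the probability of the output $y$ in state $s$ with input $x$. Define
\[
\tilde\Gamma(s|y,x)=\begin{cases}\one(s=x)&\text{if }y=x,\\ \frac1p\one(s=y)-r\,\one(s=x)&\text{if }y\ne x.\end{cases}
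\]
Then $\sum_s\Gamma(y'|s,x)\tilde\Gamma(s|y,x)=\one(y'=y)$ for each $x$. Fix $x_N=1$ and set
\[
P(x_0^{N-1})=\sum_{y^N}Q(y^N)\prod_{t=1}^N\tilde\Gamma(x_{t-1}|y_t,x_t).
\]
Summing over $x_0,x_1,\dots,x_{N-1}$ in this order shows that the channel maps $P$ to $Q$. In particular $P$ has total mass one, and we only need to prove that it is nonnegative.

Fix $x_0^N$, and define functions on $[-U,U]$ by $f_N=1$ and
\[
f_{t-1}(u)=\sum_{y=\pm1}\tilde\Gamma(x_{t-1}|y,x_t)\,2^{cyu}f_t(Ky-ru).
\]
Then $P(x_0^{N-1})$ is a positive multiple of $f_0(0)$. We prove by backward induction that
\begin{equation}\label{e:cone}
f_t>0\quad\text{and}\quad0\le x_t(\log f_t)'\le c/r\quad\text{on }[-U,U].
\end{equation}
This is clear for $t=N$. Assume it for $t$. By symmetry we may take $x_{t-1}=1$.
Let $g_\pm(u)=2^{\pm cu}f_t(\pm K-ru)$ and $d_\pm=(\log g_\pm)'$, and note that $r\le\frac15$.

If $x_t=-1$, then $f_{t-1}=g_+/p$ and $d_+\in[c,2c]$, so (\ref{e:cone}) holds for $t-1$.

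If $x_t=1$, then $f_{t-1}=g_+-rg_-$, with $d_+\in[0,c]$ and $d_-\in[-2c,-c]$.
Since $f_t$ is nondecreasing, the ratio $\eta=rg_-/g_+$ is at most $r2^{2cU}$. For $p\ge\frac56$,
\[
2cU=\frac{H_b(p)}{p(2p-1)}\le\frac95H_b\Big(\frac56\Big)<1.18,
\]
so $\eta<\frac12$. Hence $f_{t-1}>0$, and
\[
(\log f_{t-1})'=\frac{d_+-\eta d_-}{1-\eta}\in[0,4c]\subseteq[0,c/r].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nofb}]
The channel is indecomposable, since its state is its last input. For such a channel the capacity is $\lim\frac1N\max I(X^N;Y^N|s_0)$, for any $s_0$ \cite[Theorems 4.6.4 and 5.9.2]{Gallager}.
Treating $X_0$ as one more input changes the maximum by a bounded amount, so
\[
C(p)=\lim_{N\to\infty}\frac1N\max I(X_0^N;Y^N).
\]
Reversing the order of $X_0^N$ and of $Y^N$ exchanges $p$ and $1-p$. This gives the elementary symmetry $C(p)=C(1-p)$.

Take the input of Lemma \ref{l:inverse}, with $Y_0=1$, $W_0=1$ and $W_t=\phi_{A_t}(W_{t-1})\in[\hat w,1]$. By (\ref{e:free}) and (\ref{e:spin}),
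\[
H(Y^N)=-\E\log Q(Y^N)=N\log\lambda^*-\sum_{t=1}^N\E[A_t\log W_{t-1}]+O(1).
\]
Summing the equality case of Lemma \ref{l:key}, we obtain
\[
I(X_0^N;Y^N)=H(Y^N)-H_b(p)\sum_{t=1}^N\Pr(X_t\ne X_{t-1})=N\log\lambda^*+O(1).
\]
Thus $C(p)\ge C_{FB}(p)$. The opposite inequality always holds.
\end{proof}

\section{Large Alphabets}\label{s:large}

Suppose that every input is fresh, in the sense of Table \ref{t:moves}.
Then the $D_t$ are i.i.d.\ Bernoulli$(p)$, and $A_t=0$ exactly when $(D_{t-1},D_t)=(0,1)$.
The zeros of $A_t$ form a renewal process, and the number of ones between two zeros has law $\nu$.
The expected number of steps up to and including the next zero is
\begin{equation}\label{e:steps}
n_0=\frac1p\ \text{ from }D=0,\qquad n_1=\frac1{p\pb}\ \text{ from }D=1 .
\end{equation}
So $A_t$ has entropy rate $p\pb H(\nu)$, and a fraction $1-p\pb$ of its symbols are ones.

\begin{proof}[Proof of Theorem \ref{th:large}]
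\emph{Lower bound.} Choose each $X_t$ uniformly among the fresh symbols.
Since $A^N$ is a function of $Y^N$ and also of $D^N$, we have $H(Y^N)\ge H(A^N)+H(Y^N|D^N)$.
Given $D^N$, the outputs with $A_t=1$ are the inputs $X_{t-D_t}$, whose indices are positive and distinct.
Given $D^N$ and the earlier inputs, each of them is uniform on at least $q-2$ symbols. Hence $H(Y^N|D^N)\ge\log(q-2)\sum_t\E A_t$.
Now (\ref{e:IN}) gives $C_{FB}(p,q)\ge R(q-2)$.

\emph{Upper bound.} Let $\ell=\log(q-1)$ and $\varepsilon=M/(q-1)$, where $M\ge1$ is a constant to be chosen and $q$ is large enough that $\varepsilon\le\frac12$.
Below, $O(1)$ denotes a quantity bounded in terms of $p$ alone.

We define a test distribution on the outputs using a node $j\in\{0,1,2,\dots\}$, which starts at $0$.
From $j\ge1$, the next node is $0$ if $A_t=0$ and $j+1$ if $A_t=1$. From $j=0$, the next node is always $1$.
At node $j$, the previous output is repeated with probability $Q(0|j)$, and each other symbol has probability $Q(1|j)/(q-1)$, where $Q(1|j)=1-Q(0|j)$ and
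\[
Q(0|0)=\varepsilon,\qquad Q(0|j)=\frac{\nu(j)}{\sum_{k\ge j}\nu(k)}=\frac{\nu(j)}{p^j+\nu(j)/p}\quad(j\ge1).
\]
Since $\nu(j)\ge p^j\pb$, we have $p\pb\le Q(0|j)\le p$ for $j\ge1$.
By (\ref{e:IN}) and nonnegativity of relative entropy, $I_N$ is at most the expected sum of the rewards
\[
g=-\log Q(A_t|j)+A_t\ell-H_b(p)\one(X_t\ne X_{t-1}).
\]
Put $\rho_0=R(q-1)$ and $\rho=\rho_0-\log(1-\varepsilon)$. To prove $C_{FB}(p,q)\le\rho$, it suffices to find a bounded function $V$ such that
\begin{equation}\label{e:bellman}
\E[g+V(j',D_t)]-V(j,d)\le\rho
\end{equation}
for every node $j$, every value $d$ of $D_{t-1}$ and every kind of input. Here $j'$ is the next node.

Set $V(0,0)=V(0,1)=0$. For $j\ge1$, let $V(j,d)$ be the expected sum of $g-\rho_0$ under fresh inputs, starting from $(j,d)$, up to and including the first step with $A_t=0$.
The bounds on $Q(0|j)$ and (\ref{e:steps}) give $V(j,d)=(n_d-1)\ell-n_d(1-p\pb)\ell+O(1)$. That is,
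\begin{equation}\label{e:V}
V(j,0)=-p\ell+O(1),\qquad V(j,1)=O(1)\qquad(j\ge1).
\end{equation}

For a fresh input at $j\ge1$, the left side of (\ref{e:bellman}) equals $\rho_0\le\rho$, by the definition of $V$.
Under fresh inputs from $(0,1)$, the expected sum of $g-\rho_0$ up to and including the next zero is
\[
-\log(1-\varepsilon)+H(\nu)+(n_1-1)\ell-n_1\big(H_b(p)+\rho_0\big)=-\log(1-\varepsilon).
\]
So (\ref{e:bellman}) holds with equality for a fresh input at $(0,1)$.
The remaining cases are computed from Table \ref{t:moves} and (\ref{e:V}), using $-\log\varepsilon=\ell-\log M$:
\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline\hline
node & $d$ & input & left side of (\ref{e:bellman}), up to $O(1)$\\
\hline\hline
$j\ge1$ & $0$ & hold & $p\ell$\\ \hline
$j\ge1$ & $1$ & return & $p\ell$\\ \hline
$j\ge0$ & $1$ & hold & $\pb\ell$\\ \hline
$0$ & $0$ & hold & $\pb\ell-\log M$\\ \hline
$0$ & $0$ & fresh & $(1-p\pb)\ell-p\log M$\\ \hline
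$0$ & $1$ & return & $(1-p\pb)\ell-\pb\log M$\\
\hline\hline
\end{tabular}
\end{center}
The right side is $\rho=(1-p\pb)\ell+O(1)$.
Choose $M$, depending only on $p$, so that the last two rows satisfy (\ref{e:bellman}).
Since $\max\{p,\pb\}<1-p\pb$, the first four rows satisfy it for all large $q$. Hence
\[
R(q-2)\le C_{FB}(p,q)\le R(q-1)-\log\Big(1-\frac M{q-1}\Big),
\]
and both bounds are $R(q)+O(1/q)$.
For $p=\frac12$ we have $\nu(k)=k2^{-k-1}$ and $H(\nu)=4-\sum_kk2^{-k-1}\log k$, which gives the stated constant.
\end{proof}

\section{Conclusions}\label{s:concl}

The feedback capacity of the binary Ising channel is now determined for every $p$, together with an input distribution that achieves it.
The solution also yields the capacity without feedback for $p\le\frac16$ and $p\ge\frac56$.
For large alphabets we have identified the constant term of the feedback capacity.

Two problems are left open.
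Theorem \ref{th:large} is asymptotic, and the exact feedback capacity at $p=\frac12$ for a fixed $q\ge9$ is still unknown.
So is the capacity without feedback for $\frac16<p<\frac56$, a range that includes the original channel of Berger and Bonomi.
The constants $\frac35$, $\frac34$ and $\frac56$ come from convenient estimates and are not claimed to be the best possible.

\appendix

\begin{proof}[Proof of Lemma \ref{l:fixed}]
Let $h\in\mathcal H$. By (\ref{e:H}), $h$ is a supremum of affine functions $\alpha+\beta w$ with $\alpha,\beta\ge0$.
For each of them, $\alpha+\beta\sigma w^{-r}$ and $\alpha w+\beta\sigma w^{1+r}$ are convex on $(0,\infty)$.
Both terms of $Lh$ are therefore convex.

Take a supporting line $\alpha+\beta w$ of $h$ at $\sigma$. For all $w>0$ we have $(w^{-r}-1)(1-w^{1+r})\ge0$, that is, $w^{-r}+w^{1+r}\ge1+w$. Hence
\begin{equation}\label{e:line}
(Lh)(w)\ge\alpha(1+w)+\beta\sigma(w^{-r}+w^{1+r})\ge h(\sigma)(1+w),
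\end{equation}
with equality at $w=1$.
Also $(Lh)(w)\ge\phi_0(w)/2\to\infty$ as $w\to0$, so $Lh$ has a minimizer $\theta$ on $(0,1]$.

Define $(Th)(w)=\frac{1+w}2$ for $w\ge1$, and for $0\le w\le1$ define
\[
(Th)(w)=\frac1{2h(\sigma)}\min_{s\in(0,1],\ s\ge w}(Lh)(s)=\frac{(Lh)(\max\{w,\theta\})}{2h(\sigma)} .
\]
On $[0,1]$ this function is convex and nondecreasing. By (\ref{e:line}) it is at least $\frac{1+w}2$, with equality at $w=1$.
Its left slope at $1$ is thus at most $\frac12$, so $Th\in\mathcal H$.

The set $\mathcal H$ is convex, and it is compact in the uniform metric by the Arzel\`a--Ascoli theorem.
The map $T$ is continuous, because $|Lh-L\tilde h|\le2\|h-\tilde h\|_\infty$ on $(0,1]$ and $2h(\sigma)\ge1$.
Schauder's theorem states that a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point. Applied to the restrictions to $[0,1]$, it gives $h=Th$.

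For this $h$, put $\theta^*=\theta$ and $\lambda^*=2h(\sigma)\in[1+\sigma,2]$.
Property (i), and property (ii) on $(0,1]$, follow from the definition of $T$.
For $w\ge1$, the inequality in (ii) is (\ref{e:line}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:num}]
Let $x_c=\kappa^{2r/(1+r^2)}$ and $\gamma=r/\Lambda$.
The function $G(\Lambda,x)$ is strictly convex in $\ln x$, so it suffices to show that its derivative at $x_c$ is negative.
This derivative is a positive multiple of
\[
S=\sum_{j\ge0}(-\gamma)^jx_c^{(-r)^j}.
\]
For $\frac12\le p\le\frac35$ we have $\frac23\le r\le1$ and $\kappa<0.511$. Since $1<\Lambda\le1+\kappa$, it follows that $0.44<\gamma<1$. Furthermore,
\[
x_c<0.511^{12/13}<0.54,\qquad x_c^{-r}>0.54^{-2/3}>1.5,\qquad x_c^{r^2}<0.54^{4/9}<0.77 .
\]
Because $x_c<1$, the $j$th term of $S$ is at most $(-\gamma)^j$ for both parities of $j$. Using this for $j\ge3$ gives
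\[
S\le\big(0.54-1.5\gamma+0.77\gamma^2\big)-\frac{\gamma^3}{1+\gamma}.
\]
The quadratic is convex and is below $0.03$ at both $\gamma=0.44$ and $\gamma=1$.
The fraction is increasing and exceeds $0.05$ at $\gamma=0.44$. Hence $S<0$.
\end{proof}

\end{document}
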